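\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{open}{Open Problem}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wAS}{\omega_\ell^{\rm AS}}
\newcommand{\wU}{\omega_\ell^{\rm U}}

\begin{document}

\title{Unconventional quasinormal modes of Schwarzschild black holes for all multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational quasinormal mode (QNM) spectrum of a Schwarzschild black hole continues through the branch cut on the negative imaginary axis (NIA). Unconventional modes have been found there numerically for the lowest multipoles, leaving two open problems: (i) whether such modes exist for every $\ell$ and how many there are, and (ii) how their position depends on $\ell$. We solve both analytically.
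(i) For every $\ell\ge2$, the Regge--Wheeler Wronskian, continued from positive frequencies to the whole lower half-plane, has exactly one zero $\wU$ beyond the NIA, and this zero is simple.
(ii) For every $\ell\ge3$, its distance from the NIA lies between $0.024|\wAS|$ and $0.028|\wAS|$, where $\wAS$ is the algebraically special frequency. The ratio $\wU/\wAS$ converges as $\ell\to\infty$, so the distance grows as $\ell^4$.
For slowly rotating Kerr black holes and every $\ell$, exactly $2\ell+1$ branches leave each of $\wU$ and $\wAS$. The proofs combine exact relations between Wronskians with Rouch\'e's theorem and use no numerical input.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{QNMs and the Branch Cut}

The ringdown of a perturbed black hole (BH) is described by quasinormal modes (QNMs), whose frequencies depend only on the mass and spin \cite{Berti2009}. These frequencies are zeros of a Wronskian that has a branch point at $\omega=0$, and the cut is usually placed on the negative imaginary axis (NIA) \cite{Leaver1986}. As the spin varies, zeros move through the cut. A complete account of the spectrum must therefore include the zeros behind it, called \emph{unconventional modes}.

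All known Schwarzschild examples lie near the algebraically special (AS) frequency \cite{Chandra1984},
\begin{equation}
\wAS=-\frac{i}{12}(\ell-1)\ell(\ell+1)(\ell+2).
\end{equation}

\subsection{Unconventional Modes and Open Problems}

\textbf{\textit{For Schwarzschild BHs}}, the previous results are as follows.
\begin{enumerate}
\item Maassen van den Brink \cite{MvdB2000} solved the Regge--Wheeler equation (RWE) at $\wAS$ and determined which boundary conditions its solutions obey.
\item Leung \textit{et al.} \cite{Leung2003,LeungLong} discovered the $\ell=2$ unconventional mode by extrapolating through the cut. They argued that for $\ell\ge3$ such modes, if present, lie farther from $\wAS$. Their linearized estimate of the distance at large $\ell$ is $0.051|\wAS|$, which they noted is far outside the range where linearization is valid. Fiziev and Staicova \cite{Fiziev2011} later computed the $\ell=2$ mode directly.
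\item Chen, Jing, Cao and Wang \cite{Chen2025} computed the modes for two multipoles,
\begin{equation}\label{eq:num}
\omega_2^{\rm U}\simeq-0.015325-1.998412i,\qquad \omega_3^{\rm U}\simeq-0.254239-9.984608i .
\end{equation}
They concluded that an additional mode accompanies the QNM at the AS frequency.
\end{enumerate}

\textbf{\textit{For Kerr BHs}}, Ref.~\cite{Chen2025} explained the apparent overtone multiplets of Ref.~\cite{Cook2014} by following $2\ell+1$ branches from each of these two frequencies for $\ell=2,3$. The computation has since been extended to extremal spin \cite{Chen2026}. Kubota and Motohashi \cite{Kubota2026} found numerically that the two families undergo avoided crossings for $\ell=m=2,3,4$.

These studies treat a few multipoles, and locating one root does not exclude others. Two problems, both going back to Refs.~\cite{Leung2003,LeungLong}, thus remain.

\begin{open}\label{open1}
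Is there an unconventional mode for every $\ell\ge2$? Are there further modes behind the cut?
\end{open}

\begin{open}\label{open2}
How far from the NIA does the unconventional mode lie when $\ell$ increases?
\end{open}

\subsection{Monodromy and Functional Relations}

Our method draws on several known ideas. Motl and Neitzke \cite{Motl2003,Neitzke2003} compared monodromies at the horizon and at $r=0$ to obtain the highly damped condition $e^{8\pi\omega}+3=0$. Hatsuda \cite{Hatsuda2026} showed that in a scaling limit of Kerr the number $3$ becomes a Stokes multiplier of a sextic oscillator. Continuation through the interior has also been applied to reflection amplitudes \cite{Interior2026}. Quadratic relations between Wronskians are the Y-systems of the correspondence between differential equations and integrable models \cite{DDT2007,ItoShu}, which was applied to QNMs in Ref.~\cite{Fioravanti}. The Laplace transform used below is of Whiting's type \cite{Whiting1989} and reflects a known parameter symmetry of the confluent Heun equation \cite{Hatsuda2021,Casals2022}.

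In this work we derive the exact relations that we need and use them to count and locate the zeros behind the cut. Section~\ref{sec:method} sets up the relations. Section~\ref{sec:Schw} solves Open Problems \ref{open1} and \ref{open2} in Theorems \ref{thm:count} and \ref{thm:loc}. Section~\ref{sec:Kerr} treats slowly rotating Kerr BHs, and Sec.~\ref{sec:concl} concludes. Frequencies are in units $G=c=M=1$ with time dependence $e^{-i\omega t}$, while $r$ is measured in units of $2M$.

\section{Functional Relations for Counting QNMs}\label{sec:method}

\subsection{The RWE and Its Jost Functions}

Throughout, $\ell\ge2$ and
\begin{equation}
L=\ell(\ell+1),\qquad \lambda=L-2,\qquad N=\frac{\lambda L}{6},\qquad \zeta=2i\omega .
\end{equation}
The AS frequency is $\zeta=N$, a positive integer. With $x=r+\ln(r-1)$, the RWE reads
\begin{equation}\label{eq:RWE}
\psi_{xx}=(\zeta^2+V)\psi,\qquad V=\frac{(r-1)(Lr-3)}{r^4}.
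\end{equation}
We write $W[f,g]=fg_x-f_xg$. Functions of $\zeta$ are defined on the Riemann surface of $\ln\zeta$, and
\begin{equation}
f^\pm(\zeta)=f(\zeta e^{\pm i\pi}),\qquad f^*(\zeta)=\overline{f(\bar\zeta)} .
\end{equation}
The NIA is $\arg\zeta=0$. The open quadrant $Q_+=\{0<\arg\zeta<\pi/2\}$ contains the ordinary QNMs with $\re\omega>0$. The open quadrant $Q_-=\{-\pi/2<\arg\zeta<0\}$ lies behind the cut. Closures of these quadrants are taken without $\zeta=0$.

\subsubsection{The exterior}

Let $h(r,\zeta)$ be the solution with $h\sim e^{-\zeta r}r^{-\zeta}$ as $r\to\infty$ along $\arg r=-\arg\zeta$. It is holomorphic in $\zeta$ \cite{Olver}. Let $k(r,\zeta)=e^{\zeta x}[1+O(r-1)]$ be the Frobenius solution at the horizon, so that $k/\Gamma(1+2\zeta)$ is entire in $\zeta$. The Jost function $\J$ and the reflection amplitude $\R$ are defined by
\begin{equation}\label{eq:conn}
h=\J\,k(r,-\zeta)+\R\,k(r,\zeta),\qquad \J=\frac{W[h,k(r,\zeta)]}{2\zeta}.
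\end{equation}
The wave outgoing at infinity is $h^-$, and the wave ingoing at the horizon is $k(r,-\zeta)$. QNMs are the zeros of the holomorphic function
\begin{equation}\label{eq:D}
D(\zeta)=\frac{W[k(r,-\zeta),h^-]}{2\zeta\,\Gamma(1-2\zeta)}=\frac{\J^-(\zeta)}{\Gamma(1-2\zeta)} .
\end{equation}
The Gamma function matters only on the NIA. A zero of $D$ in $Q_-$ is an unconventional mode. Continuation from $\re\omega<0$ gives the mirror images $-\bar\omega$.

\subsubsection{The negative radial axis}

On $r<0$, put $\rho=-r$ and $y=\rho-\ln(1+\rho)$. Then $dx=-dy$, and Eq.~\eqref{eq:RWE} becomes
\begin{equation}\label{eq:neg}
\psi_{yy}=(\zeta^2+U)\psi,\qquad U=\frac{(1+\rho)(L\rho+3)}{\rho^4}>0 .
\end{equation}
Let $\varphi=\rho^3[1+O(\rho)]$ be the solution regular at $r=0$. Let $u\sim e^{-\zeta\rho}\rho^{\zeta}$ as $\rho\to\infty$ along $\arg\rho=-\arg\zeta$. We define
\begin{equation}\label{eq:b}
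b=\frac{W[\varphi,u]}{2\zeta},\qquad \beta=\frac{\sqrt\pi}{4}\zeta^{3/2}b ,
\end{equation}
so that $\varphi\sim b\,e^{\zeta y}$ as $y\to+\infty$ when $\re\zeta>0$. Evaluation at infinity gives $W[h,h^-]=W[u^\pm,u]=2\zeta$.

The following standard properties are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:asym}
The functions $\J$ and $b$ have no zeros for $|\arg\zeta|\le\pi/2$ and are positive for $\zeta>0$. As $|\zeta|\to\infty$, $\J\to1$ uniformly for $|\arg\zeta|\le\pi/2$, and $\beta\to1$ uniformly for $|\arg\zeta|\le\pi$. As $\zeta\to0$ in the same sectors, $\zeta^{\ell+1}\J$ and $\zeta^{\ell+1}b$ tend uniformly to nonzero constants.
\end{lemma}

\subsection{Exact QNM Condition}

For a solution given on $r>1$ or on $r<0$, let $\psi_\uparrow$ and $\psi_\downarrow$ be its continuations to $0<r<1$ through the upper and lower half-planes. Define
\begin{equation}
T=-\frac{W[u^-_\downarrow,u_\uparrow]}{2\zeta},\qquad Y=TT^*-1,\qquad E=e^{-4\pi i\zeta}=e^{8\pi\omega}.
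\end{equation}

\begin{lemma}\label{lem:rel}
The following identities hold:
\begin{align}
T&=-1+\frac{i\pi}{4}\zeta(\zeta^2-N^2)\,b\,b^-=-1+4\Big(1-\frac{N^2}{\zeta^2}\Big)\beta\beta^- ,\label{eq:T}\\
T+E&=(E-1)\J\J^-=-\frac{2\pi i\,e^{-2\pi i\zeta}}{\Gamma(2\zeta)}\,\J D ,\label{eq:TE}\\
Y&=8\Big(1-\frac{N^2}{\zeta^2}\Big)\beta^2\J\R\sin2\pi\zeta .\label{eq:Y0}
\end{align}
\end{lemma}

\begin{proof}
By analyticity we may assume $2\zeta\notin\mathbb Z$.

\emph{Monodromy at $r=0$.} The exponents there are $-1$ and $3$. The solution beginning with $r^{-1}$ contains a term $\kappa r^3\ln r$. The Frobenius recurrence first involves $\zeta^2$ at order $r^3$, and gives $4\kappa=\zeta^2+{\rm const}$. At $\zeta=N$ the AS solution $(\lambda+3/r)e^{-Nx}$ has no logarithm, so $\kappa=(\zeta^2-N^2)/4$. Since $W[r^{-1},r^3]\to-4$ as $r\to0$, every solution on $r<0$ satisfies
\begin{equation}\label{eq:mon}
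\psi_\downarrow=\psi_\uparrow-\frac{i\pi}{8}(\zeta^2-N^2)\,W[\psi,\varphi]\,\varphi .
\end{equation}
Inserting $W[u^-,\varphi]=2\zeta b^-$ and $W[\varphi,u]=2\zeta b$ proves Eq.~\eqref{eq:T}. It also gives
\begin{equation}\label{eq:uu}
W[u_\uparrow,u_\downarrow]=-\frac{i\pi}{2}\zeta^2(\zeta^2-N^2)b^2 .
\end{equation}

\emph{Monodromy at $r=1$.} Setting $r=\rho e^{\mp i\pi}$ in the conditions at infinity yields
\begin{equation}\label{eq:hu}
h_\downarrow=e^{i\pi\zeta}u^-_\downarrow,\qquad h_\uparrow=e^{-i\pi\zeta}u^+_\uparrow,\qquad h^-_\uparrow=e^{i\pi\zeta}u_\uparrow .
\end{equation}
Passing above or below $r=1$ multiplies $(r-1)^\zeta$ by $e^{i\pi\zeta}$ or $e^{-i\pi\zeta}$ relative to $(1-r)^\zeta$. Equation~\eqref{eq:conn} therefore gives
\begin{align}
W[h,h^-]&=2\zeta(\J\J^--\R\R^-)=2\zeta,\label{eq:flux}\\
W[h_\downarrow,h^-_\uparrow]&=2\zeta(e^{2\pi i\zeta}\J\J^--e^{-2\pi i\zeta}\R\R^-),\\
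W[h_\downarrow,h_\uparrow]&=4i\zeta\J\R\sin2\pi\zeta .\label{eq:hh}
\end{align}
Hence $T=E\R\R^--\J\J^-=(E-1)\J\J^--E$. The reflection formula for $\Gamma$ completes Eq.~\eqref{eq:TE}.

\emph{Pl\"ucker identity.} Conjugation gives $T^*=-W[u^+_\uparrow,u_\downarrow]/(2\zeta)$. Any four solutions obey
\[
W[f_1,f_2]W[f_3,f_4]-W[f_1,f_3]W[f_2,f_4]+W[f_1,f_4]W[f_2,f_3]=0 .
\]
For $(f_1,f_2,f_3,f_4)=(u^-_\downarrow,u_\uparrow,u^+_\uparrow,u_\downarrow)$ this reads $4\zeta^2Y=W[h_\downarrow,h_\uparrow]\,W[u_\uparrow,u_\downarrow]$. Equations \eqref{eq:uu} and \eqref{eq:hh} now give Eq.~\eqref{eq:Y0}.
\end{proof}

By Lemma~\ref{lem:asym} and Eq.~\eqref{eq:TE}, the zeros of $D$ in $|\arg\zeta|\le\pi/2$ coincide with those of $T+E$, including multiplicities.

\subsection{Reflection Amplitude and Factorization}

Let
\begin{equation}
G(\zeta)=\frac{\sqrt{2\pi}\,(2\zeta)^{2\zeta-1/2}e^{-2\zeta}}{\Gamma(2\zeta)} .
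\end{equation}
In $|\arg\zeta|\le\pi/2$ this function has no zeros, tends to $1$ at infinity, and behaves as a multiple of $\zeta^{1/2}$ at the origin. For $\tau>0$, $|G(i\tau)|^2=1-e^{-4\pi\tau}$.

\begin{lemma}\label{lem:refl}
$\R\sin2\pi\zeta=(1-N/\zeta)\,\beta\,G$.
\end{lemma}

\begin{proof}
It suffices to take $0<\zeta<1/2$. Let $\Delta=r(r-1)$, and let primes denote $r$ derivatives. For any solution $\psi$, the function $w=re^{\zeta x}\psi$ satisfies
\begin{equation}\label{eq:w}
\Delta w''+(3-2r-2\zeta r^2)w'+(2\zeta r-\lambda)w=0 .
\end{equation}
Two differentiations give
\begin{align}
\Delta w'''+(2-2\zeta r^2)w''-(L+2\zeta r)w'+2\zeta w&=0,\label{eq:w1}\\
\Delta v''+(1+2r-2\zeta r^2)v'-(L+6\zeta r)v&=0,\qquad v=w''.\label{eq:v}
\end{align}
Thus $q=v/r^2$ obeys
\begin{equation}\label{eq:q}
\Delta q''+(6r-3-2\zeta r^2)q'+(6-L-10\zeta r)q=0 .
\end{equation}
For $\psi=h$, Eq.~\eqref{eq:w} yields the expansion
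\[
w\sim r+\frac{L}{2\zeta}+\frac{3(N-\zeta)}{4\zeta^2r}+\cdots,\qquad\text{so}\qquad q\sim\frac{3(N-\zeta)}{2\zeta^2r^5}.
\]

Now put $q_0(r)=\int_0^\infty e^{-2\zeta\rho r}\chi(\rho)\,d\rho$. Under this transform, multiplication by $r$ becomes $(2\zeta)^{-1}\partial_\rho$ and $\partial_r$ becomes $-2\zeta\rho$. Equation~\eqref{eq:q} turns into
\[
\rho(\rho+1)\chi_{\rho\rho}-(2\zeta\rho^2+2\rho+3)\chi_\rho+(2\zeta\rho-\lambda)\chi=0 .
\]
This is Eq.~\eqref{eq:w} with $(r,\zeta)$ replaced by $(-\rho,-\zeta)$, so we may take $\chi=\rho e^{\zeta y}\varphi$. Then $\chi\sim\rho^4$ at the origin and $\chi\sim b\rho^{1-2\zeta}e^{2\zeta\rho}$ at infinity. For $r>1$ the integral converges and the boundary terms vanish. Moreover,
\[
q_0\sim\frac{3}{4\zeta^5r^5}\quad(r\to\infty),\qquad q_0\sim b\,\Gamma(2-2\zeta)[2\zeta(r-1)]^{2\zeta-2}\quad(r\to1).
\]
The decaying solution of Eq.~\eqref{eq:q} is unique up to a factor, so $q=2\zeta^3(N-\zeta)q_0$. On the other hand, Eq.~\eqref{eq:conn} gives $q\sim2\zeta(2\zeta-1)e^{2\zeta}\R\,(r-1)^{2\zeta-2}$ at the horizon. Comparing the two expressions,
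\[
\R=\tfrac14(\zeta-N)\,b\,\Gamma(1-2\zeta)(2\zeta)^{2\zeta}e^{-2\zeta},
\]
which is equivalent to the claim.
\end{proof}

Combining Lemmas \ref{lem:rel} and \ref{lem:refl}, we obtain
\begin{equation}\label{eq:fact}
Y=B^2H,\qquad B=\frac{\zeta-N}{\zeta+N},\qquad H=8\Big(1+\frac N\zeta\Big)^3\beta^3\J G .
\end{equation}
The factor $H$ has no zeros for $|\arg\zeta|\le\pi/2$ and is positive for $\zeta>0$. In this half-plane, therefore, $Y$ has a double zero at the AS frequency and no other zero. Lemma~\ref{lem:asym} also gives the uniform limits
\begin{equation}\label{eq:ends}
\begin{aligned}
&H\to8\quad(|\zeta|\to\infty),&&|H|\asymp|\zeta|^{-4\ell-2}\quad(\zeta\to0),&&|\arg\zeta|\le\pi/2,\\
&T\to3\quad(|\zeta|\to\infty),&&|T|\asymp|\zeta|^{-2\ell-1}\quad(\zeta\to0),&&0\le\arg\zeta\le\pi .
\end{aligned}
\end{equation}

\subsection{Bounds at Real Frequencies}

\begin{lemma}\label{lem:pos}
For $\tau>0$, the number $t=T(i\tau)$ is positive, and
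\begin{equation}\label{eq:Hbd}
|Y(\pm i\tau)|^2=|H(\pm i\tau)|^2=(1+t)^3(1+te^{-4\pi\tau})>1 .
\end{equation}
Consequently $|H|>1$ throughout $|\arg\zeta|\le\pi/2$.
\end{lemma}

\begin{proof}
At $\zeta=i\tau$ we have $\beta^-=\bar\beta$ and $\J^-=\bar\J$. Equations \eqref{eq:T} and \eqref{eq:TE} become
\[
1+t=4(1+N^2/\tau^2)|\beta|^2,\qquad |\J G|^2=1+te^{-4\pi\tau}.
\]
These give the equalities in Eq.~\eqref{eq:Hbd}. It remains to prove $|\beta|^2>1/4$.

The potential $U$ decreases from $+\infty$ to $0$. Since $y\ge\rho^2/[2(1+\rho)]$, we also have $U\ge3/(4y^2)$. The turning point $y_1$, where $U=\tau^2$, thus satisfies $y_1\ge y_0=\sqrt3/(2\tau)$. On $(0,y_1)$ the real solution $\varphi$ is positive, increasing and convex. The quantity $\varphi_y^2+(\tau^2-U)\varphi^2$ has derivative $-U_y\varphi^2\ge0$ and tends to $4\tau^2|b|^2$. Therefore
\[
\frac{64}{\pi\tau}|\beta|^2=4\tau^2|b|^2\ge\varphi_y(y_1)^2\ge\varphi_y(y_0)^2 .
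\]
Replacing $U$ by $3/(4y^2)$ gives the Bessel solution $\phi=2^{5/2}\tau^{-1}\sqrt y\,J_1(\tau y)$, with $\varphi/\phi\to1$ at $y=0$. On $(0,y_0]$ we have $(\varphi_y\phi-\varphi\phi_y)_y\ge0$. Hence $\varphi\ge\phi$ and $\varphi_y\ge\phi_y>0$ there. The alternating series for $J_1$ gives
\[
\phi_y(y_0)\ge\sqrt{8y_0}\,\Big(\frac32-\frac7{16}\tau^2y_0^2\Big)=\frac{75}{64}\sqrt{8y_0}.
\]
So $\varphi_y(y_0)^2>9.5/\tau$ and $|\beta|^2>0.46$. The last assertion follows from Eq.~\eqref{eq:ends} and the minimum modulus principle.
\end{proof}

\subsection{Exact Values at the AS Frequency}

With $K=2N=\lambda(\lambda+2)/3$, define
\begin{equation}\label{eq:sigma}
\sigma=2+(\lambda-1)\int_0^\infty(1+t)^{K-2}e^{-Kt}\,dt .
\end{equation}

\begin{lemma}\label{lem:AS}
We have $T(N)=-1$, $T'(N)=ic$ and $H(N)=A_\ell^2$, where $A_\ell>0$ and
\begin{equation}\label{eq:cA}
c=\frac{18\pi\sigma}{\lambda^2},\qquad
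A_\ell^2=64\Big(\frac{3\pi}{8}\Big)^{3/2}\Big(1+\frac2\lambda\Big)^{3/2}\Big(1+\frac3\lambda\Big)\sigma^3G(N).
\end{equation}
For every $\ell\ge2$, $0<c<4\pi$. For every $\ell\ge3$, $75<A_\ell<79$ and $cN<41$.
\end{lemma}

\begin{proof}
At $\zeta=N$ the AS solution gives $h=[1+3/(\lambda r)]e^{-Nx}$ and $u^-=[1-3/(\lambda\rho)]e^{Ny}$. Hence $\J(N)=1+3/\lambda$ and $b^-(N)=6/(\lambda N)$.

The decaying solution is $u=Ku^-\int_y^\infty(u^-)^{-2}dy$. This integral is elementary \cite{MvdB2000}, and differentiation verifies that
\[
u=u^-\left[\frac{\lambda\rho^2+(\lambda+3)\rho+6}{\lambda\rho-3}(1+\rho)^{K-1}e^{-K\rho}-(\lambda-1)\int_\rho^\infty(1+t)^{K-2}e^{-Kt}dt\right].
\]
Thus $u\sim3\sigma/(\lambda\rho)$ as $\rho\to0$, and $b(N)=6\sigma/(\lambda N)$. Substitution into Eqs.~\eqref{eq:T} and \eqref{eq:fact} gives Eq.~\eqref{eq:cA}.

The integrand in Eq.~\eqref{eq:sigma} is at most $e^{-2t}$, so $\sigma\le(\lambda+3)/2$. As $\lambda\ge4$, we get $c\le9\pi(\lambda+3)/\lambda^2\le63\pi/16<4\pi$. The bounds for $\ell\ge3$ are proved in Appendix~\ref{app:B}.
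\end{proof}

As a check, for $\ell=2$ we have $\sigma=388255/131072$. Differentiating Eq.~\eqref{eq:TE} then gives
\[
2N\J^-(N)=\frac{2N(1-c/4\pi)}{\J(N)}=\frac{700009}{917504}.
\]
Up to the sign convention for the Wronskian, this is the exact value found by another method in Ref.~\cite{Leung2003}.

\section{QNMs of Schwarzschild BHs}\label{sec:Schw}

\subsection{Existence and Uniqueness of the Unconventional Mode}

\begin{theorem}\label{thm:count}
For every $\ell\ge2$, the function $D$ has exactly two zeros in the closed quadrant $-\pi\le\arg\omega\le-\pi/2$, $\omega\ne0$. Both are simple. One is $\wAS$. The other, denoted by $\wU$, lies in the open quadrant behind the cut.
\end{theorem}

\begin{proof}
All regions below are truncated by a sufficiently small and a sufficiently large arc about $\zeta=0$.

\emph{Zeros of $1+Y$.} By Lemma~\ref{lem:pos} and Eq.~\eqref{eq:ends}, $|Y|>1$ on the boundary of the right half-plane. Rouch\'e's theorem shows that $1+Y$ has exactly two zeros there, as $Y$ does. They are not real, since $Y\ge0$ for $\zeta>0$. As $Y^*=Y$, exactly one lies in $Q_-$, and it is simple. Since $TT^*=1+Y$, the functions $T$ and $T^*$ together have exactly one zero in $Q_-$.

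\emph{Zeros of $T$.} On the positive axis $|T|^2=1+Y\ge1$, with equality only at $N$. At $\zeta=-i\tau$ we have $T^*=t>0$, so Eq.~\eqref{eq:Hbd} gives
\[
|T|\ge\frac{|Y|-1}{t}\ge\frac{(1+t)^{3/2}-1}{t}>\frac32 .
\]
By Eq.~\eqref{eq:ends}, $T=(1+Y)/T^*$ tends to $3$ on the large arc of $Q_-$ and to infinity on the small arc. Hence
\begin{equation}\label{eq:Tbd}
|T|\ge1\ \text{ on }\partial Q_-,\quad\text{with equality only at }\zeta=N .
\end{equation}
On the other hand, $T(N-i\delta)=-1+c\delta+O(\delta^2)$ has modulus less than one for small $\delta>0$, because $c>0$. By the minimum modulus principle, $T$ vanishes somewhere in $Q_-$. Therefore $T$ has exactly one zero in $Q_-$, and $T^*$ has none.

\emph{Zeros of $T+E$.} Let $F_s=T+sE$ with $0\le s\le1$. On $\overline{Q_-}$ we have $|E|\le1$. By Eq.~\eqref{eq:Tbd} and Rouch\'e's theorem, $F_s$ has exactly one zero in $Q_-$ for every $s<1$.

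At $s=1$, the only possible boundary zero is $N$. It is a zero, since $E(N)=1$. It is simple, since $F_1'(N)=i(c-4\pi)\ne0$. Choose a small closed disc about $N$ containing no other zero of $F_1$. For $s$ near $1$, the only zero of $F_s$ in this disc is
\[
\zeta(s)=N+\frac{i(1-s)}{4\pi-c}+O\big((1-s)^2\big).
\]
Because $c<4\pi$, it lies in $Q_+$ when $s<1$. The single zero of $F_s$ in $Q_-$ is therefore outside the disc. On the boundary of the quadrant with the disc removed, $F_1$ does not vanish. The number of zeros inside is thus still one at $s=1$.
\end{proof}

The zero at $\wAS$ is a zero of the regularized Wronskian \eqref{eq:D}. It cancels in the Regge--Wheeler Green function but not in the Zerilli one \cite{MvdB2000,LeungLong}; see also Ref.~\cite{Kubota2026}. No such subtlety affects $\wU$, where $\Gamma(1-2\zeta)$ is finite and nonzero.

\subsection{Distance from the NIA}

\begin{theorem}\label{thm:loc}
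For every $\ell\ge3$,
\begin{equation}\label{eq:box}
0.024<-\frac{\re\wU}{|\wAS|}<0.028,\qquad \left|\frac{\im\wU}{\im\wAS}-1\right|<0.004 .
\end{equation}
More precisely, with $A_\ell$ given by Eq.~\eqref{eq:cA},
\begin{equation}\label{eq:fine}
\re\wU=-\frac{2|\wAS|}{A_\ell}(1+\epsilon_\ell),\qquad |\epsilon_\ell|<0.04 .
\end{equation}
As $\ell\to\infty$, the ratio $\wU/\wAS$ converges to a nonreal constant $z_*$, characterized by Eq.~\eqref{eq:limit} below.
\end{theorem}

We prove Eqs.~\eqref{eq:box} and \eqref{eq:fine} here and the convergence in the next subsection.

\subsubsection{A bound on $T^*$}

The proof of Theorem~\ref{thm:count} and Lemma~\ref{lem:pos} show that $T$ has no zeros in $\overline{Q_+}$. Equation~\eqref{eq:T} gives $T(\bar\zeta e^{i\pi})=\overline{T(\zeta)}$. Hence $T$ has no zeros in $0\le\arg\zeta\le\pi$, and $|T|\ge1$ on both boundary rays. By Eq.~\eqref{eq:ends}, $\ln|T|$ is a positive harmonic function in the upper half-plane. It therefore has a Herglotz representation
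\[
\ln|T(\zeta)|=\im\zeta\left[c_0+\int_{\mathbb R}\frac{dm(t)}{|t-\zeta|^2}\right],\qquad c_0\ge0,\quad dm\ge0 .
\]
Since $|T(N+i\delta)|=1+c\delta+O(\delta^2)$, monotone convergence gives $c_0+\int dm/(t-N)^2=c$. For real $t$, the supremum of $|t-N|/|t-\zeta|$ is $|\zeta-N|/\im\zeta\ge1$. We obtain the Julia-type bound
\begin{equation}\label{eq:Julia}
\ln|T^*(\zeta)|\le\frac{c\,|\zeta-N|^2}{|\im\zeta|}=\frac{2cN|B|^2}{|\im B|},\qquad\zeta\in Q_- .
\end{equation}

\subsubsection{A fixed-point equation}

The variable $B$ maps the right half-plane onto the unit disc, with $\zeta=N(1+B)/(1-B)$. Write $A=A_\ell$ and $P(B)=\ln H/(2\ln A)$, taking $\ln H$ real for $\zeta>0$. Then $P(0)=1$, and $\re P>0$ by Lemma~\ref{lem:pos}. By Carath\'eodory's lemma \cite{Duren},
\begin{equation}\label{eq:Car}
P=1+\sum_{n\ge1}p_nB^n,\qquad |p_n|\le2 .
\end{equation}
The coefficients $p_n$ are real.

Since $T^*\ne0$ in $Q_-$, the condition $T+E=0$ is equivalent there to $Y=-(1+ET^*)$. Put $B=-ie^\eta/A$. By Eq.~\eqref{eq:fact}, the condition holds whenever
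\begin{equation}\label{eq:fix}
\eta=\Phi(\eta)\equiv-[P(B)-1]\ln A+\tfrac12\ln(1+ET^*).
\end{equation}
Consider the rectangle $|\re\eta|\le0.025$, $|\im\eta|\le0.13$. Since $75<A<79$, on this rectangle
\[
0.0123<|B|<0.0137,\qquad|\re B|<0.00179,\qquad-\frac{\im B}{|B|}>0.991,\qquad0.9964<|1-B|^2<1.0038 .
\]
We have $\im\zeta/N=2\im B/|1-B|^2$ and $\re\zeta/N=(1-|B|^2)/|1-B|^2$. Hence
\begin{equation}\label{eq:zbox}
0.024<-\frac{\im\zeta}{N}<0.028,\qquad\Big|\frac{\re\zeta}{N}-1\Big|<0.004,\qquad0.96<-\frac{A\im\zeta}{2N}<1.03 .
\end{equation}
Because $N\ge20$, it follows that $|E|=e^{4\pi\im\zeta}<0.0025$. Equation~\eqref{eq:Julia} and $cN<41$ give $|T^*|<3.2$. The last term of Eq.~\eqref{eq:fix} is therefore smaller than $0.0041$ in modulus.

By Eq.~\eqref{eq:Car}, $|P-1-p_1B|\le2|B|^2/(1-|B|)<0.00039$. Using that $p_1$ is real and $\ln A<4.37$, we find
\begin{align*}
|\re\Phi|&<4.37\,(0.00358+0.00039)+0.0041<0.025,\\
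|\im\Phi|&<4.37\,(0.0274+0.00039)+0.0041<0.13 .
\end{align*}
Thus $\Phi$ maps the rectangle continuously into itself and has a fixed point by Brouwer's theorem. This point is a zero of $D$ in $Q_-$, so by Theorem~\ref{thm:count} it is the unconventional mode. Since $\omega/\wAS=\zeta/N$, Eq.~\eqref{eq:zbox} proves Eqs.~\eqref{eq:box} and \eqref{eq:fine}. \hfill$\square$

For comparison, the published value of $\omega_3^{\rm U}$ in Eq.~\eqref{eq:num} has $-\re\omega/|\wAS|=0.0254$ and $\im\omega/\im\wAS=0.9985$, in agreement with Eq.~\eqref{eq:box}. For $\ell=4$, the theorem gives $-0.84<\re\omega_4^{\rm U}<-0.72$.

\subsection{Large-Multipole Limit}

Put $\zeta=Nz$ and $y=t/N$. Near $\rho=0$ we have $U-3/(4y^2)\sim(L-1)/\rho^3$ and $\rho\sim\sqrt{2y}$. Since $L/\sqrt N\to\sqrt6$, Eq.~\eqref{eq:neg} tends to
\begin{equation}\label{eq:model}
\psi_{tt}=\Big(z^2+\frac{3}{4t^2}+\frac{\sqrt3}{2t^{3/2}}\Big)\psi .
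\end{equation}
This is a form of the sextic oscillator that appears in Ref.~\cite{Hatsuda2026}. Let $\beta_\infty(z)$ be its Jost function, normalized to equal $1$ when the last term is omitted.

By Eq.~\eqref{eq:U1} of Appendix~\ref{app:A}, the rescaled difference $N^{-2}[U-3/(4y^2)]$ is bounded by $Ct^{-3/2}$, uniformly in $\ell$. Dominated convergence in the Volterra series gives $\beta(Nz)\to\beta_\infty(z)$ for $z>0$. Equation~\eqref{eq:betabd} and Vitali's theorem extend this to locally uniform convergence in $\re z>0$. Moreover $G(Nz)\to1$, and $\J(Nz)\to1$ by Eq.~\eqref{eq:Jbd}. Hence $1+Y(Nz)$ converges locally uniformly to the left-hand side of
\begin{equation}\label{eq:limit}
1+8\Big(1-\frac1z\Big)^2\Big(1+\frac1z\Big)\beta_\infty(z)^3=0 .
\end{equation}
The limiting function equals $1$ at $z=1$. Each $1+Y$ has exactly one zero in $Q_-$, so by Hurwitz's theorem Eq.~\eqref{eq:limit} has at most one root there.

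At the unconventional mode, $|1+Y|=|ET^*|\le3.2\,e^{-0.096\pi N}\to0$. The ratios $\wU/\wAS$ lie in a fixed compact subset of $Q_-$, and all their limit points solve Eq.~\eqref{eq:limit}. They therefore converge to its unique root $z_*\in Q_-$. This completes the proof of Theorem~\ref{thm:loc}. \hfill$\square$

In particular,
\begin{equation}
\re\wU\sim\frac{\im z_*}{12}\,\ell^4,\qquad-0.028\le\im z_*\le-0.024 .
\end{equation}
The distance is about half the linearized estimate of Ref.~\cite{LeungLong}.

\section{QNMs of Kerr BHs}\label{sec:Kerr}

Consider the Teukolsky equation with spin weight $s=-2$ and rotation parameter $a$. Let $R^{\rm up}$ be the outgoing solution. Let $R^{\rm in}$ be the ingoing Frobenius solution divided by $\Gamma(1+\beta_r^+)$, where $\beta_r^+$ is the exponent difference at the horizon \cite{Chen2025}. At $a=0$, $\beta_r^+=2-2\zeta$. The QNMs are the zeros of the constant Wronskian $\mathcal D_{\ell m}(\omega,a)$ of these two solutions.

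\begin{theorem}\label{thm:Kerr}
Let $\ell\ge2$, and let $\mathcal K$ be a compact subset of the quadrant of Theorem~\ref{thm:count} containing $\wAS$ and $\wU$. There are a neighborhood of $\mathcal K$ and a number $a_0>0$ with the following property. For $|a|<a_0$ and each $|m|\le\ell$, the function $\mathcal D_{\ell m}$ has exactly two zeros in this neighborhood. They are simple, analytic in $a$, and equal to $\wAS$ and $\wU$ at $a=0$. Thus exactly $2\ell+1$ branches leave each frequency.
\end{theorem}

\begin{proof}
At $a=0$, Eq.~\eqref{eq:v} shows that
\[
\psi\mapsto R=(r-1)^2e^{-\zeta x}\,(re^{\zeta x}\psi)''
\]
maps solutions of the RWE to solutions of the radial Teukolsky equation. This is Chandrasekhar's transformation \cite{Chandra1975}. Eliminating $w''$ and $w'''$ with Eqs.~\eqref{eq:w} and \eqref{eq:w1} gives
\[
\Delta^{-1}(R_1R_2'-R_1'R_2)=6(N-\zeta)\,W[\psi_1,\psi_2].
\]
The same two equations at $r=1$ show that the image of $k(r,-\zeta)$ is
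\[
\frac{6(N-\zeta)}{(1-2\zeta)(2-2\zeta)}\,(r-1)^2e^{-\zeta x}[1+O(r-1)] .
\]
The image of $h^-$ is asymptotic to $4\zeta^2r^3e^{\zeta x}$. After normalizing both solutions and dividing the first by $\Gamma(3-2\zeta)$, the factor $N-\zeta$ cancels. Up to a nonvanishing normalization,
\[
\mathcal D_{\ell m}(\omega,0)=\frac{D(\zeta)}{2\zeta}.
\]

The separation constant is holomorphic near $a\omega=0$, where it is a simple eigenvalue. The solutions $R^{\rm in}$ and $R^{\rm up}$ depend holomorphically on the coefficients of the radial equation \cite{Olver}. Hence $\mathcal D_{\ell m}$ is jointly holomorphic near $\mathcal K\times\{0\}$. By Theorem~\ref{thm:count}, the implicit function theorem continues the two simple zeros. Hurwitz's theorem excludes any others for small $|a|$.
\end{proof}

The branches from $\wAS$ were obtained perturbatively in Ref.~\cite{MvdB2000}. The branches from $\wU$ remain behind the cut for small $|a|$. One of them can therefore appear among the ordinary QNMs only at a nonzero spin, as observed in Refs.~\cite{Chen2025,Kubota2026}.

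\section{CONCLUSION}\label{sec:concl}

For Open Problem~\ref{open1}, every gravitational multipole has exactly one unconventional mode in the quadrant behind the cut, together with its mirror image. The mechanism is visible in Eq.~\eqref{eq:fact}. The AS frequency is a double zero of $Y$, which forces one conjugate pair of zeros of $1+Y$. The inequalities $0<c<4\pi$ then place one QNM behind the cut.

For Open Problem~\ref{open2}, the mode lies at a distance from the NIA between $2.4\%$ and $2.8\%$ of $|\wAS|$ for every $\ell\ge3$. This distance grows as $\ell^4$, which proves and quantifies the expectation of Leung \textit{et al}. The count of $2\ell+1$ Kerr branches, found numerically for $\ell=2,3$ in Ref.~\cite{Chen2025}, holds for all $\ell$ at small spin.

Our count does not cover sheets reached by continuing past $\arg\omega=-\pi$. The bounds of Theorem~\ref{thm:loc} do not apply to $\ell=2$, where the term $E$ is not small, and we give no explicit value for $a_0$.

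\appendix

\section{Asymptotic Formulas of the Jost Functions}\label{app:A}

We prove Lemma~\ref{lem:asym}.

\emph{Zeros.} The potentials $V$ on $r>1$ and $U$ on $\rho>0$ are positive. A zero of $\J$ or $b$ with $\re\zeta>0$ would give a square-integrable solution with eigenvalue $-\zeta^2\notin[0,\infty)$, which is impossible. For imaginary $\zeta$, Eq.~\eqref{eq:flux} gives $|\J|\ge1$. In that case $b\ne0$ as well, since $\varphi$ is real while $u$ and $\bar u$ are independent. Both functions are real for $\zeta>0$, and their signs follow from the limits below.

\emph{Large $|\zeta|$.} Since $\int V\,dx=L-3/2$, the Volterra equation for $h$ gives
\begin{equation}\label{eq:Jbd}
|\J-1|\le e^{L/|\zeta|}-1,\qquad|\arg\zeta|\le\pi/2 .
\end{equation}
For $|\arg\zeta|\le\pi$, we integrate Eq.~\eqref{eq:neg} along the ray $\arg\rho=-\tfrac12\arg\zeta$. There $\arg(\zeta\,dy)=-\arg(1+\rho)$, which lies between $0$ and $\tfrac12\arg\zeta$. Hence $\re(\zeta y)$ is nondecreasing, $|\arg(\zeta y)|\le\pi/2$, and $|y|\asymp|\rho|^2/(1+|\rho|)$. Expanding at both ends of the ray gives
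\begin{equation}\label{eq:U1}
\Big|U-\frac{3}{4y^2}\Big|\le CL|y|^{-3/2},
\end{equation}
with $C$ independent of $\ell$ and of the ray.

The equation with potential $3/(4y^2)$ has the solutions $\sqrt y\,I_1(\zeta y)$ and $\sqrt y\,K_1(\zeta y)$. Its regular solution with the normalization of $\varphi$ has $\beta=1$. For $|\arg(\zeta y)|\le\pi/2$, the usual Bessel bounds dominate the weighted Volterra kernel by $C|y|/(1+|\zeta y|)$ times the perturbation \cite{Newton,Olver}. Iteration yields
\begin{equation}\label{eq:betabd}
|\beta-1|\le\exp\left(C'L\int\frac{|y|^{-1/2}|dy|}{1+|\zeta y|}\right)-1\le e^{C''L|\zeta|^{-1/2}}-1 .
\end{equation}

\emph{Small $|\zeta|$.} On the same rays, $U-L/y^2=O(|y|^{-3}\ln|y|)$ at infinity. On $|\rho|\ge1$ we now use $L/y^2$ as the reference potential. Since $\int|y|\,|U-L/y^2|\,|dy|<\infty$ there, the Volterra series for $u$ converges uniformly for small $\zeta$. Thus $\zeta^\ell u\to(2\ell-1)!!\,u_0$, together with its derivative, where $u_0\sim\rho^{-\ell}$ is the decaying static solution. Also $\varphi$ tends to the regular static solution $\varphi_0$. Therefore $2\zeta^{\ell+1}b\to(2\ell-1)!!\,W[\varphi_0,u_0]$. This Wronskian is nonzero, since otherwise $\int(\varphi_{0,y}^2+U\varphi_0^2)\,dy=0$. The same argument on the real $x$ axis, with $V>0$, applies to $\J$.

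\section{Bounds on the Constants}\label{app:B}

Let $\ell\ge3$, so that $\lambda\ge10$ and $K\ge40$. Ramanujan's function $\mathcal Q(K)=K\int_0^\infty(1+t)^{K-1}e^{-Kt}dt$ satisfies
\[
\mathcal Q(K)=\frac{K!\,e^K}{2K^K}-\theta,\qquad\frac13<\theta<\frac12 ,
\]
by the theorem of Szeg\H{o} and Watson; see Ref.~\cite{Flajolet}. Integration by parts shows that the integral in Eq.~\eqref{eq:sigma} equals $[\mathcal Q(K)-1]/(K-1)$. Put $\gamma=\sqrt{3\pi/2}$ and $g=G(N)$. Using $K-1=(\lambda-1)(\lambda+3)/3$, we obtain
\[
\sigma=\frac{2\lambda+3-3\theta+\gamma\sqrt{\lambda(\lambda+2)}/g}{\lambda+3}.
\]
Stirling's bound gives $0.9979<e^{-1/(12K)}<g<1$. Since $\lambda+0.95<\sqrt{\lambda(\lambda+2)}<\lambda+1$,
\[
(2+\gamma)\frac{\lambda+0.85}{\lambda+3}<\sigma<\frac{2+\gamma}{g}\,\frac{\lambda+1}{\lambda+3}.
\]
Let $\varepsilon=1/\lambda\le0.1$, and define
\[
A_\infty^2=64(3\pi/8)^{3/2}(2+\gamma)^3\in(5937,5938),\qquad\Pi=\frac{(1+2\varepsilon)^{3/2}(1+\varepsilon)^3}{(1+3\varepsilon)^2}.
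\]
The function $\Pi$ increases with $\varepsilon$, so $1\le\Pi<1.036$. Equation~\eqref{eq:cA} then gives
\[
0.957<g\Big(\frac{1+0.85\varepsilon}{1+\varepsilon}\Big)^3\Pi<\frac{A_\ell^2}{A_\infty^2}<\frac{\Pi}{g^2}<1.041 .
\]
Hence $75<A_\ell<79$. Finally,
\[
cN=3\pi\sigma(1+2\varepsilon)<\frac{3\pi(2+\gamma)}{g}\Big(1+\frac{2\varepsilon^2}{1+3\varepsilon}\Big)<41 .
\]

\begin{thebibliography}{99}
\bibitem{Berti2009} E. Berti, V. Cardoso, and A. O. Starinets, Class. Quantum Grav. \textbf{26}, 163001 (2009).
\bibitem{Leaver1986} E. W. Leaver, Phys. Rev. D \textbf{34}, 384 (1986).
\bibitem{Chandra1984} S. Chandrasekhar, Proc. R. Soc. Lond. A \textbf{392}, 1 (1984).
\bibitem{MvdB2000} A. Maassen van den Brink, Phys. Rev. D \textbf{62}, 064009 (2000).
\bibitem{Leung2003} P. T. Leung, A. Maassen van den Brink, K. W. Mak, and K. Young, Class. Quantum Grav. \textbf{20}, L217 (2003).
\bibitem{LeungLong} P. T. Leung, A. Maassen van den Brink, K. W. Mak, and K. Young, arXiv:gr-qc/0307024.
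\bibitem{Fiziev2011} P. Fiziev and D. Staicova, Phys. Rev. D \textbf{84}, 127502 (2011).
\bibitem{Chen2025} C. Chen, J. Jing, Z. Cao, and M. Wang, Phys. Rev. D \textbf{112}, 103036 (2025), arXiv:2506.14635.
\bibitem{Cook2014} G. B. Cook and M. Zalutskiy, Phys. Rev. D \textbf{90}, 124021 (2014).
\bibitem{Chen2026} C. Chen, X. Zhang, Z. Cao, and J. Jing, arXiv:2610.39095.
\bibitem{Kubota2026} K. Kubota and H. Motohashi, arXiv:2605.17840.
\bibitem{Motl2003} L. Motl and A. Neitzke, Adv. Theor. Math. Phys. \textbf{7}, 307 (2003).
\bibitem{Neitzke2003} A. Neitzke, arXiv:hep-th/0304080.
\bibitem{Hatsuda2026} Y. Hatsuda, arXiv:2611.31394.
\bibitem{Interior2026} \textit{Black hole reflection amplitudes via interior analytic continuation}, arXiv:2612.35647.
\bibitem{DDT2007} P. Dorey, C. Dunning, and R. Tateo, J. Phys. A \textbf{40}, R205 (2007).
\bibitem{ItoShu} K. Ito and H. Shu, arXiv:1910.09406.
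\bibitem{Fioravanti} D. Fioravanti and D. Gregori, arXiv:2112.11434.
\bibitem{Whiting1989} B. F. Whiting, J. Math. Phys. \textbf{30}, 1301 (1989).
\bibitem{Hatsuda2021} Y. Hatsuda, Gen. Relativ. Gravit. \textbf{53}, 93 (2021).
\bibitem{Casals2022} M. Casals and R. Teixeira da Costa, Commun. Math. Phys. \textbf{394}, 797 (2022).
\bibitem{Olver} F. W. J. Olver, \textit{Asymptotics and Special Functions} (Academic Press, 1974), Chaps. 5--7.
\bibitem{Duren} P. L. Duren, \textit{Univalent Functions} (Springer, 1983), Chap. 2.
\bibitem{Chandra1975} S. Chandrasekhar, Proc. R. Soc. Lond. A \textbf{343}, 289 (1975).
\bibitem{Newton} R. G. Newton, \textit{Scattering Theory of Waves and Particles}, 2nd ed. (Springer, 1982), Chap. 12.
\bibitem{Flajolet} P. Flajolet, P. J. Grabner, P. Kirschenhofer, and H. Prodinger, J. Comput. Appl. Math. \textbf{58}, 103 (1995).
\end{thebibliography}

\end{document}
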